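\documentclass{amsart}
\usepackage{amssymb, amsmath}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\ra}{{\ \rightarrow\ }}
\newcommand{\nra}{{\ \nrightarrow\ }}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Mod}[1]{\ (\mathrm{mod}\ #1)}

\begin{document}

\title{Minimal isolations of cubic lattices of rank at most eight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Iso(I_n)$ be the least rank of a positive definite integral quadratic form which represents every proper subform of $I_n=x_1^2+\dots+x_n^2$, but not $I_n$. Its value has been known for $n\le 3$. We determine the next five values by proving that $\Iso(I_n)=2n$ for $4\le n\le 8$. The forms attaining this rank are explicit, and for $n=4,6,7$ they are unique up to isometry. We also prove that $\Iso(I_n)>2n$ for every $n\ge 10$.
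\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a positive definite quadratic form with integral Gram matrix. Another such form is an {\it isolation} of $f$ if it represents every proper subform of $f$ without representing $f$. When isolations exist, the least of their ranks is written $\Iso(f)$. They need not exist: Elkies, Kane, and Kominers \cite{ekk} showed that $x^2+y^2+2z^2$ has none. On the other hand, every indecomposable form has an isolation by a theorem of Chan and Oh \cite{co}, and so does the sum of $n$ squares $I_n$ by a result of Oh \cite{o}.

The form $2x^2+2y^2+5z^2$ is an isolation of $I_1$ (see \cite{jko}), and $\Iso(I_1)=3$. Oh \cite{o} proved that
$$
\Iso(I_2)=5 \quad\text{and}\quad \Iso(I_3)=6.
$$
He also gave a lower bound of order $n^{\frac32-\epsilon}$, which exceeds $2n$ once $n\ge 19$. Later, Ju, Kim, Kim, Kim, and Oh \cite{j1} reduced the quinary isolations of $I_2$ to $231$ candidates and confirmed $14$ new ones. In \cite{j2} they studied isolations of general unary and binary forms. To our knowledge, $\Iso(I_n)$ has not been computed for any $n\ge4$.

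In this article, we prove that
$$
\Iso(I_n)=2n \quad \text{for } n=4,5,6,7,8.
$$
Four of the five isolations come from one family. Let $D_{12}^+$ be the indecomposable unimodular lattice of rank $12$, in its usual coordinates. For $3\le n\le 11$, put
$$
N_n=\{(y_1,\dots,y_{12})\in D_{12}^+ : y_{n+1}=\dots=y_{12}\}.
$$
This lattice is generated by $D_n$ and $(\frac12,\dots,\frac12)$. It has rank $n+1$ and discriminant $12-n$, and $N_3\subset N_4\subset\dots\subset N_{11}=D_{12}^+$. The first member $N_3$ occurs among the candidates listed in \cite{o} for $n=3$. We show that
$$
M_n=I_{n-1}\perp N_n \quad (4\le n\le 7), \qquad M_8=I_7\perp E_8\perp\langle 3\rangle
$$
are isolations of least rank, and that for $n=4,6,7$ there is no other isolation of rank $2n$. The range of the formula is best possible up to one value of $n$, for we also prove that
$$
\Iso(I_n)\ge 2n+1 \quad\text{for every } n\ge 10.
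$$
For $n=9$ we obtain only $\Iso(I_9)\ge18$, and we leave open whether equality holds.

As in \cite{o} and \cite{j1}, we subtract a multiple of the square of a linear form from a sublattice of prime index and apply a local-global principle to the remainder. For $n\ge 6$, the genera that arise have several classes, some of which represent $I_n$. We list these classes by embedding them in unimodular lattices, following Kneser \cite{kn} and Conway and Sloane \cite{cs1}. The main work is to pass from an unwanted class to $M_n$, which we do by studying the linear relations modulo $2$ among the coordinates of a representation. No computer calculation is used. Section 2 contains the general tools, Sections 3 and 4 the exact values, and Section 5 the uniqueness and the case $n\ge10$.

We use the terminology of \cite{om}. The quadratic map and the bilinear form of a space are $Q$ and $B$, and $Q(x)$ is the {\it norm} of $x$. A {\it root} is a vector of norm $2$. All $\z$-lattices are positive definite and, apart from dual lattices $L^\#$ and their sublattices, integral. We write $dL$ for the discriminant, $L_q$ for the completion at a prime $q$, and $L\ra M$ if $M$ represents $L$. The symbol $\langle a_1,\dots,a_k\rangle$ denotes a diagonal lattice or space, and $\q^k$ is the space of $I_k$. The root lattices $A_k$, $D_k$, $E_k$ are those of \cite{cs2}. In particular, $D_k$ consists of the vectors of $\z^k$ with even coordinate sum, and we allow any $k\ge1$. If $4\mid k$, then $D_k^+$ consists of the vectors of $\z^k\cup(\frac12+\z)^k$ with even coordinate sum, and $E_8=D_8^+$.

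We rely on the classification in \cite{kn} (see also Chapter 16 of \cite{cs2}). Every unimodular lattice of rank at most $14$ is the orthogonal sum of some $I_k$ and one of
$$
0,\quad E_8,\quad D_{12}^+,\quad (E_7\perp E_7)^+,
$$
and the even unimodular lattices of rank $16$ are $E_8\perp E_8$ and $D_{16}^+$. Recall also that a nonzero class $c\in E_8/2E_8$ contains a root if $Q(c)\equiv2\Mod4$, and that otherwise $\{x\in E_8: B(c,x)\text{ is even}\}\simeq D_8$.

\section{Sublattices of prime index}

We begin with the lower bound.

\begin{lem}\label{lower}
For $n\ge3$, every isolation of $I_n$ is of the form $I_{n-1}\perp N$, where $N$ is an odd lattice with $\min(N)\ge2$ and $D_n\ra N$. If $3\le n\le 11$, then $\Iso(I_n)\ge 2n$.
\end{lem}

\begin{proof}
An isolation represents $I_{n-1}\perp\langle9\rangle$ but not $I_n$. Hence it is $I_{n-1}\perp N$, where $\min(N)\ge2$ and $N$ represents $9$. The indecomposable root lattice $D_n$ is represented by one of the two summands, and by its rank this must be $N$. Suppose that $\rank(N)=n\le 11$. Then $D_n\subset N\subset D_n^\#$. The three nontrivial cosets of $D_n$ have minima $1,\frac n4,\frac n4$, and the norm is constant modulo $2$ on each of them. Since $N$ is odd, it contains a vector of norm $1$, a contradiction.
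\end{proof}

Let $4\le n\le8$. The lattice $M_n$ has rank $2n$ and does not represent $I_n$. So it remains to show that $M_n$ represents each sublattice of prime index
$$
\ell=\ell(v,p)=\{x\in I_n : B(v,x)\equiv0\Mod p\}\qquad(v\in I_n,\ v\notin pI_n).
$$
If $p=2$, then $\ell\simeq D_k\perp I_{n-k}$ for some $k\ge 1$, and so $\ell\ra M_n$. {\it From now on $p$ is odd.}

Put $V=\q\ell=\q^n$, and let $f$ be the restriction of $Q$ to $\ell$. Then $f$ is an odd form, $\ell_2=\z_2^n$, and $\ell^\#=I_n+\z\frac vp$. We identify $t\in\ell^\#$ with the integral linear form $B(t,\cdot)$ on $\ell$. Thus $t^2$ is a quadratic form on $\ell$, whereas $Q(t)$ is a number in $\z[\frac1p]$. For $c>0$,
$$
f-ct^2 \text{ is positive semidefinite}\iff Q(t)\le \tfrac1c .
$$
For a semidefinite form $F$ on $\ell$, the notation $F\ra M$ means that $F=Q\circ\sigma$ for a linear map $\sigma:\ell\to M$.

A congruence between elements of $\ell^\#$ is always taken modulo $2\ell^\#$, and a congruence between rational numbers modulo a power of $q$ is taken in $\z_q$. We call $t\in \ell^\#$ {\it characteristic} if $t(x)\equiv f(x)\Mod2$ for all $x\in\ell$. This means that $t\equiv(1,\dots,1)$, and it implies $Q(t)\equiv n\Mod 8$. A shortest nonzero vector $t$ of $\ell^\#$ satisfies $t\not\equiv0$.

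\begin{lem}\label{short}
For $1\le j\le p-1$, let $t_j$ be the shortest vector in $\frac{jv}p+I_n$. The mean of the numbers $Q(t_j)$ is at most $\frac{n(p+1)}{12p}$, with equality if no entry of $v$ is divisible by $p$.
\end{lem}

\begin{proof}
An entry prime to $p$ contributes $\frac{2}{p-1}\sum_{i=1}^{(p-1)/2}\frac{i^2}{p^2}=\frac{p+1}{12p}$ to the mean. Any other entry contributes $0$.
\end{proof}

\begin{lem}\label{embed}
Let $W$ be a quadratic space and $K$ a lattice, possibly zero, such that $W\perp\q K\simeq\q^r$.
\begin{itemize}
\item[(i)] Let $t\in\ell^\#$ and let $c$ be a positive integer. If $\frac1c-Q(t)$ is a value of $W\perp\langle c\rangle$, then $(f-ct^2)\perp K$ is represented by a unimodular lattice on $\q^{n+r}$.
\item[(ii)] Assume that $p\nmid dK$ and $\dim W\ge2$. If $p\nmid Q(v)$, or if $W_p$ is isotropic, then $\ell\perp K$ lies in a unimodular lattice on $V\perp W\perp \q K$ in which $\ell$ is primitive.
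\end{itemize}
\end{lem}

\begin{proof}
Every integral lattice in $\q^m$ lies in a maximal integral lattice $U$ on $\q^m$, and $U$ is unimodular. At odd primes this is 91:2 of \cite{om}. At $2$, no nonzero class in $U^\#/U$ has integral norm, so the $2$-part of this group has order at most $2$. It is trivial because $dU$ is a square.

(i) Choose $u\in W\perp\langle c\rangle$ with $Q(t+u)=\frac1c$. By Witt's theorem, the orthogonal complement of $t+u$ in $V\perp W\perp\langle c\rangle$ is isometric to $V\perp W$. The projection of $x\in\ell$ to this complement has norm $f(x)-ct(x)^2$. Now apply the previous paragraph.

(ii) We have $\ell_p=J\perp(\text{a unimodular lattice})$, where $J=\langle\epsilon p^2\rangle$ with $\epsilon$ a unit if $p\nmid Q(v)$, and $J=\left(\begin{smallmatrix}0&p\\p&0\end{smallmatrix}\right)$ otherwise. To see the latter, lift $v$ to an isotropic vector of $\z_p^n$. Let $J^-$ be $J$ with its form negated. The space $W_p$ carries a unimodular lattice, so by hypothesis it also carries a lattice $J^-\perp(\text{a unimodular lattice})$. Adjoining the diagonal copy of $J^\#$ to $J\perp J^-$ gives a unimodular lattice in which $J$ is primitive. This yields the required lattice over $\z_p$. By 81:14 of \cite{om}, we may substitute it for the completion at $p$ of any unimodular lattice containing $\ell\perp K$. Since $d\ell=p^2$, primitivity at the other primes is automatic.
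\end{proof}

By the Hasse--Minkowski theorem, a positive definite quaternary space represents every positive rational number. Each of the following ternary spaces represents exactly those positive rational numbers which lie outside the indicated square class:
\begin{equation}\label{ternary}
\begin{array}{c|c|c|c|c}
\langle1,1,2\rangle&\langle1,1,5\rangle&\langle1,2,6\rangle&\langle1,1,6\rangle&\langle1,2,5\rangle\\ \hline
14(\q_2^\times)^2&3(\q_2^\times)^2&5(\q_2^\times)^2&3(\q_3^\times)^2&10(\q_5^\times)^2
\end{array}
\end{equation}
The $\q_2$-spaces
\begin{equation}\label{diag}
\q_2^r\ \ (1\le r\le5),\qquad \langle1,3\rangle,\qquad\langle1,1,1,3\rangle
\end{equation}
carry no even unimodular lattice. Hence, by 93:16 of \cite{om}, every unimodular $\z_2$-lattice on one of them is isometric to the corresponding diagonal lattice.

Let $x_1,\dots,x_m\in\ell^\#$, with zeros and repetitions allowed. A {\it relation} among them is a set $S\subset\{1,\dots,m\}$ such that $\sum_{i\in S}x_i\equiv0$. The relations form an $\mathbb F_2$-vector space under symmetric difference.

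\begin{lem}\label{rel}
Suppose that $F=x_1^2+\dots+x_{n+r}^2$, with $r\le5$, is isometric to $I_n$ over $\z_2$. (This holds if $F=f$.) Then the space of relations has a basis $S_1,\dots,S_r$ such that $|S_i\cap S_j|$ is even for $i\ne j$, and a sum of $k$ distinct $S_i$'s has size congruent to $k$ modulo $4$. The set of all indices is not a relation.
\end{lem}

\begin{proof}
The image of $\ell_2$ under $(x_1,\dots,x_{n+r})$ splits $\z_2^{n+r}$. Its complement $C$ has an orthonormal basis by \eqref{diag}. The relations are the reductions modulo $2$ of the vectors of $C$, and the norm of a vector is congruent modulo $4$ to the number of its odd entries. The last assertion holds because $F$ is odd.
\end{proof}

Relations allow us to move squares from the summand $I_{n-1}$ of $M_n$ to its complement.

\begin{lem}\label{absorb}
Let $t,x_1,\dots,x_k\in\ell^\#$.
\begin{itemize}
\item[(i)] If $x_1+\dots+x_k\equiv0$, then $x_1^2+\dots+x_k^2\ra D_k$.
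\item[(ii)] If $t\equiv x_1+\dots+x_k$ and $k\le4$, then $x_1^2+\dots+x_k^2=y_1^2+\dots+y_4^2$ for rational linear forms $y_i\in\frac t2+\ell^\#$ with $y_1+\dots+y_4\in2\ell^\#$. In particular, $2t^2+x_1^2+\dots+x_k^2\ra N_4$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is the definition of $D_k$. In (ii) we may assume $k=4$ by adding zeros. Let the $y_i$ be the four forms $\frac12(x_1\pm x_2\pm x_3\pm x_4)$ with an even number of minus signs. Their sum is $2x_1$, and $(y_1,\dots,y_4,\frac t2,\dots,\frac t2)$ maps $\ell$ into $N_4$.
\end{proof}

\section{Isolations of cubic lattices of rank $4$, $5$, and $6$}

In this section $t$ is a shortest nonzero vector of $\ell^\#$.

\begin{thm}\label{four}
The lattice $M_4=I_3\perp N_4$ is an isolation of $I_4$, and $\Iso(I_4)=8$.
\end{thm}

\begin{proof}
By Lemma \ref{short}, $Q(t)\le\frac49$. Lemma \ref{embed}(i) with $W=\q^3$ gives $f-2t^2\ra I_7$. Thus $f=x_1^2+\dots+x_9^2$ with $x_8=x_9=t$. The relation $\{8,9\}$ is a nonempty sum of the sets $S_i$ of Lemma \ref{rel}, so some $S_i$ meets it in exactly one element. The size of this $S_i$ is $1$ or $5$, and it is not $1$ because $t\not\equiv0$. Hence $t$ is congruent to a sum of four of $x_1,\dots,x_7$. By Lemma \ref{absorb}(ii), $f\ra N_4\perp I_3$. The rank is minimal by Lemma \ref{lower}.
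\end{proof}

If an entry of $v$ is divisible by $p$, then $\ell=I_1\perp\ell'$, where $\ell'$ has index $p$ in $I_{n-1}$. Since $I_1\perp M_{n-1}\ra M_n$ for $n=5,6,7$, we may assume by induction in these three cases that {\it no entry of $v$ is divisible by $p$}. If $p=3$, then after changing signs we have $v=(1,\dots,1)$, and $t=\pm\frac v3$ is characteristic.

\begin{thm}\label{five}
The lattice $M_5=I_4\perp N_5$ is an isolation of $I_5$, and $\Iso(I_5)=10$.
\end{thm}

\begin{proof}
We use the theorem of Ko \cite{ko} that $I_8$ represents every lattice of rank at most $5$.

Suppose that $t$ is not characteristic. Then $p\ge5$, and $Q(t)\le\frac12$ by Lemma \ref{short}. Hence $f=2t^2+x_1^2+\dots+x_8^2$. As in the previous proof, $t$ is congruent to a sum of four or eight of the $x_i$. The sum of all eight is characteristic, so the number is four, and $f\ra N_4\perp I_4\ra M_5$.

Suppose that $t$ is characteristic. Since $Q(t)\le\frac59$, we have $f=t^2+x_1^2+\dots+x_8^2$. As $f-t^2$ is even, there is a relation of size $8$. So the sets $S_1,\dots,S_4$ of Lemma \ref{rel} do not all have size $1$. None has size $9$, and hence one has size $5$. Therefore $f\ra D_5\perp I_4\ra M_5$.
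\end{proof}

\begin{thm}\label{six}
The lattice $M_6=I_5\perp N_6$ is an isolation of $I_6$, and $\Iso(I_6)=12$.
\end{thm}

\begin{proof}
We first use $t$ to attach a copy of $D_6$ to $\ell$. Let $W=\langle1,1,6\rangle$, the orthogonal complement of $A_5$ in $\q^8$. There is a vector $u\in W$ with
$$
Q(u)=\tfrac23-Q(t).
$$
Indeed, for $p=3$ we take $u=0$. For $p\ge5$ the right side is positive by Lemma \ref{short} and lies in $6(\q_3^\times)^2$, so \eqref{ternary} applies. Let $g=\frac13(2,2,-1,-1,-1,-1)\in A_5^\#$, and put
$$
\alpha=t+u+g\in V\perp W\perp\q A_5\simeq\q^{14}.
$$
Then $Q(\alpha)=2$, the lattice $\ell+A_5+\z\alpha$ is integral, and $A_5+\z\alpha\simeq D_6$.

Next we choose a $\z_2$-lattice $C$ on $W_2$ containing $u$, according to three cases.
\begin{itemize}
\item[(a)] If $Q(t)$ is odd in $\z_2$, then $C\simeq\langle1,1,6\rangle$.
\item[(b)] If $Q(t)$ is even and $t$ is not characteristic, then $C\simeq A_2\perp A_1$, and the component of $u$ in $A_2$ is primitive.
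\item[(c)] If $t$ is characteristic, then $C\simeq\langle1,1,6\rangle$ and $u\in2C$.
\end{itemize}
By Witt's theorem, such a $C$ exists as soon as the stated lattice has a vector of norm $Q(u)$ with the stated property. Over $\z_2$, the lattice $\langle1,1,6\rangle$ represents every element and $A_2$ represents every element of $2\z_2^\times$. In (b), one of $Q(u)$ and $Q(u)-2$ lies in $2\z_2^\times$. In (c), $Q(u)\equiv\frac23-6\equiv0\Mod8$. So $C$ exists in each case.

The lattices $\langle1,1,6\rangle$ and $A_2\perp A_1$ are the orthogonal complements of $A_5$ in $I_8$ and in $E_8$. Also, $t\in\ell_2$ and $3g\in A_5$. Hence, by changing one completion as in Lemma \ref{embed}, we obtain a unimodular lattice $U\supset\ell+A_5+\z\alpha$ of rank $14$ such that the orthogonal complement $P$ of $A_5$ in $U$ satisfies
$$
P_2=\ell_2\perp C.
$$
The linear form $B(\alpha,\cdot)$ equals $t$ on $\ell$ and $B(u,\cdot)$ on $C$. Our copy of $D_6$ lies in an orthogonal summand $I_k$, $D_{12}^+$, $(E_7\perp E_7)^+$, or $E_8$ of $U$.

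If $D_6\subset I_k$, we may take $A_5$ to be the standard one on the first six coordinates and $\alpha=(1,1,0,\dots,0)$. Then $B(\alpha,P)\subset2\z$, contrary to $t\not\equiv0$. If $D_6\subset D_{12}^+$, then $P\simeq N_6\perp I_2$, and we are done.

Suppose that $U=(E_7\perp E_7)^+$, with $D_6$ in the first $E_7$. Let $y\in P$ with $B(\alpha,y)$ even. Its projection to $\q D_6$ is $B(\alpha,y)(\frac12,\dots,\frac12)\in D_6$. The vectors of $E_7^\#$ orthogonal to $D_6$ are the integer multiples of a root. Hence the first component of $y$ lies in $E_7$, so $y\in E_7\perp E_7$ and $Q(y)$ is even. As $P$ is odd, it follows that $Q(y)\equiv B(\alpha,y)\Mod2$ on $P$, and hence on $P_2$. Thus $t$ is characteristic. But in case (c) the lattice $C$ is odd and $B(\alpha,C)\subset2\z_2$, a contradiction.

Finally, suppose that $D_6\subset E_8$, so that $P=A_2\perp A_1\perp I_6$. The vector $t+u\in P^\#$ has norm $\frac23$, so it is a minimal vector of $A_2^\#$. We may therefore write
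$$
f=a_1^2+a_2^2+a_3^2+2b^2+x_1^2+\dots+x_6^2,\qquad a_1+a_2+a_3=0,
$$
where the $a_i$ are the coordinates on $A_2\subset\z^3$ and $a_1=B(\alpha,\cdot)$ on $P$. We claim that
\begin{equation}\label{claim}
\text{some $a_i$ is congruent to a sum of $k$ of the $x_j$, with $1\le k\le5$.}
\end{equation}

Write $c\in C$ as $(c_0,c_1,z)$ according to the decomposition of $P$. Let $k(c)$ be the number of odd entries of $z$, so that $k(c)\equiv Q(c)\Mod2$. Since $c$ is orthogonal to $\ell$, the form $B(c_0,\cdot)$ is congruent on $\ell$ to a sum of $k(c)$ of the $x_j$. If $c_0$ is primitive, which is the case when $B(u,c)$ is odd, then $B(c_0,\cdot)$ is congruent to some $a_i$.

In case (a), take $c=u$. Then $B(u,c)$ and $k(c)$ are odd, and \eqref{claim} follows.

In case (b), there are $c,c'\in C$ such that $B(u,c)$, $B(u,c')$, and $B(c,c')$ are all odd. If \eqref{claim} fails, then $k(c),k(c')\in\{0,6\}$, and so $B(c_0,c_0')$ is odd. Thus $c_0$ and $c_0'$ are, modulo $2$ and in some order, $(1,-1,0)$ and $(1,0,-1)$. The vector $c+c'$ now gives $t\equiv0$ or $t\equiv x_1+\dots+x_6$. The latter says that $t$ is characteristic, so both are impossible.

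In case (c), take $c\in C$ of norm $1$, so that $k(c)$ is odd. If $c_0$ is primitive, then \eqref{claim} holds. Otherwise $c$ gives a relation of odd size among the $x_j$, and adding it to the congruence $t\equiv x_1+\dots+x_6$ proves \eqref{claim}.

After renumbering, we have $a_1\equiv x_1+\dots+x_k$ with $1\le k\le5$. If $k=5$, then $f$ is a sum of eleven squares with a relation of size $6$, so $f\ra D_6\perp I_5\ra M_6$. If $k\le4$, let $y_1,\dots,y_4$ be given by Lemma \ref{absorb}(ii) for this congruence. Then
$$
\left(y_1,\dots,y_4,\ a_2+\tfrac{a_1}2+b,\ a_2+\tfrac{a_1}2-b,\ \tfrac{a_1}2,\dots,\tfrac{a_1}2\right)
$$
maps $\ell$ into $N_6$ and has norm $f-x_{k+1}^2-\dots-x_6^2$. Hence $f\ra N_6\perp I_5$.
\end{proof}

\section{Isolations of cubic lattices of rank $7$ and $8$}

Let $n=7$. Until the end of the proof of Theorem \ref{seven}, {\it we assume that $\ell\nra M_7$}, and we derive restrictions on the short vectors of $\ell^\#$. No entry of $v$ is divisible by $p$. Moreover $p\ge5$, for if $p=3$, $v=(1,\dots,1)$, and $t=\frac v3$, then $(x_1-\frac t2,\dots,x_7-\frac t2,\frac t2,\dots,\frac t2)$ is a representation of $\ell$ by $N_7$, where the $x_i$ are the coordinates of $I_7$. By Lemma \ref{absorb}(i),
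\begin{equation}\label{save}
\text{if $f$ is a sum of $m$ squares, no relation has size $k$ with $m-6\le k\le7$.}
\end{equation}

\begin{lem}\label{char}
No characteristic vector $t\in\ell^\#$ satisfies $Q(t)\le\frac12$.
\end{lem}

\begin{proof}
For such a $t$ we have $Q(t)\equiv7\Mod8$, so $\frac12-Q(t)\in6(\q_2^\times)^2$. By \eqref{ternary} and Lemma \ref{embed}(i) with $W=\q^2$, the form $F=f-2t^2$ is represented by $I_9$ or $E_8\perp I_1$. Over $\z_2$, the form $F$ is unimodular. By the proof of that lemma, its complement $C$ satisfies $\q_2C\perp\langle6\rangle\simeq\langle1,1,2\rangle\simeq\langle1,3,6\rangle$. Hence $C\simeq\langle1,3\rangle$ by \eqref{diag}.

In the case of $E_8\perp I_1$, take a primitive vector of norm $4$ in $C$. Its last coordinate is even, and its component in $E_8$ is primitive of norm divisible by $4$. Hence $F\ra D_8\perp I_1\ra I_9$.

So in either case $f=2t^2+x_1^2+\dots+x_9^2$. A vector of norm $3$ in the complement of this representation of $F$ gives a relation of size $3$ or $7$ among the $x_i$. A relation of size $3$ extends to one of size $5$ by adding both copies of $t$. This contradicts \eqref{save}.
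\end{proof}

\begin{lem}\label{twelve}
There is no expression $f=2t^2+x_1^2+\dots+x_9^2+4s^2$ with $t,s,x_i\in\ell^\#$ and $t\not\equiv0$.
\end{lem}

\begin{proof}
Regard such an expression as the sum of the squares of $t,t,x_1,\dots,x_9,2s$. Any relation among the $x_i$ may be enlarged by $2s$, by both copies of $t$, or by all three. So by \eqref{save} it does not have size $3,\dots,7$. It does not have size $9$, as $f$ is odd. Thus the nonempty relations among the $x_i$ have size $1$, $2$, or $8$. There are at least two of them, and either one of these or their sum has size $2$. Say $x_1\equiv x_2$.

Now $B$ is congruent modulo $2$ to the bilinear form of $x_3^2+\dots+x_9^2$, so $x_3,\dots,x_9$ is a basis of $\ell^\#/2\ell^\#$. Hence $t$ is congruent to a sum of $j\ge1$ of these, and $j\ne7$ by Lemma \ref{char}. Adding $x_1+x_2$ if $j\le 2$, we find that $t$ is congruent to a sum of $3$, $4$, $5$, or $6$ of the $x_i$. The last two cases contradict \eqref{save}. In the first two, $t$ is congruent to a sum of four of $x_1,\dots,x_9,2s$, and Lemma \ref{absorb}(ii) gives $f\ra N_4\perp I_6\ra M_7$.
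\end{proof}

We will apply Lemma \ref{embed} with $K=A_4$ and $W=\langle1,5\rangle$. The orthogonal complement of $A_4$ in a unimodular lattice of rank $13$ is one of
\begin{equation}\label{list}
N_7\perp I_1,\qquad A_4\perp I_5,\qquad I_8\perp\langle5\rangle,\qquad E_8\perp\langle5\rangle.
\end{equation}
If $G$ is one of the first two, then $M_7$ represents $G\perp\langle1\rangle$ and $G\perp\langle2\rangle$, because $A_4\perp\langle2\rangle\ra D_7$.

\begin{lem}\label{half}
If $t\in\ell^\#$ satisfies $t\not\equiv0$ and $Q(t)\le\frac12$, then $\frac12-Q(t)\in10(\q_5^\times)^2$.
\end{lem}

\begin{proof}
Otherwise $f-2t^2$ is represented by a lattice in \eqref{list}, by \eqref{ternary} and Lemma \ref{embed}(i). The first two give $\ell\ra M_7$. The third contradicts Lemma \ref{twelve}, since $5s^2=s^2+4s^2$. For the fourth, the coordinate in $\langle5\rangle$ is characteristic and has norm at most $\frac15$, contrary to Lemma \ref{char}.
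\end{proof}

\begin{lem}\label{trivial}
If $f=x_1^2+\dots+x_{10}^2+4s^2$ with $s,x_i\in\ell^\#$, then $s=0$, three of the $x_i$ are zero, and the other seven form an orthonormal basis of $V$.
\end{lem}

\begin{proof}
Apply Lemma \ref{rel} with $x_{11}=2s$. The relation $\{11\}$ has size $1$, so it is one of the $S_i$, say $S_4$. By \eqref{save}, the sets $S_1,S_2,S_3\subset\{1,\dots,10\}$ have size $1$ or $9$. If both sizes occur, then the set of all indices is a relation. If all three have size $9$, then their sum has size $7$. Both are impossible. So all have size $1$, and after renumbering
$$
f=x_1^2+\dots+x_7^2+4(w_1^2+\dots+w_4^2),\qquad w_i\in\ell^\#.
$$
We must show that all the $w_i$ vanish.

If they span a line, then $4\sum w_i^2=4at^2$ with $t$ primitive in $\ell^\#$ and $a\ge1$. The integer $4a-2$ is a sum of three squares, one of them even. This contradicts Lemma \ref{twelve}.

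Suppose that $w_1$ and $w_2$ are independent, and let $P=(\q w_1+\q w_2)\cap\ell^\#$. Since $f-4w_1^2-4w_2^2$ is semidefinite, $Q(\lambda w_1+\mu w_2)\le\frac14(\lambda^2+\mu^2)$. We claim that $P$ has a basis $t_1,t_2$ such that $t_1$, $t_2$, $t_1\pm t_2$ all have norm at most $\frac12$. This is clear if $w_1,w_2$ is a basis. Otherwise $dP\le\frac1{64}$, and a reduced basis has norms $a\le b\le\frac14$ with $ab\le\frac43dP\le\frac1{48}$. Then $a\le\frac18$ or $b\le\frac16$, and in either case $Q(t_1\pm t_2)\le2a+b\le\frac12$.

Here $p\ne5$, since $\min(\ell^\#)\ge\frac7{25}>\frac14$ when $p=5$. So the four norms lie in $\z_5$, and by Lemma \ref{half} each is congruent to $\frac12$ modulo $5$. This contradicts $Q(t_1+t_2)+Q(t_1-t_2)=2Q(t_1)+2Q(t_2)$.
\end{proof}

\begin{lem}\label{one}
We have $\min(\ell^\#)>\frac14$. If $w\in\ell^\#$ is not characteristic and $0<Q(w)<1$, then $1-Q(w)\in3(\q_2^\times)^2$.
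\end{lem}

\begin{proof}
Let $w\in \ell^\#$ satisfy $0<Q(w)<1$ and $1-Q(w)\notin3(\q_2^\times)^2$. Then $f-w^2$ is represented by a lattice in \eqref{list}. The first two give $\ell\ra M_7$, and the third gives $Q(w)=1$ by Lemma \ref{trivial}. So $f-w^2\ra E_8\perp\langle5\rangle$. If $s$ is the coordinate in $\langle5\rangle$, then $Q(s)\le\frac15$ and $w+s$ is characteristic.

If $t\in\ell^\#$ and $0<Q(t)\le\frac14$, then this applies to $w=2t$, because $1-4Q(t)\equiv1\Mod4$. In this case $s$ is characteristic, contrary to Lemma \ref{char}. Hence $\min(\ell^\#)>\frac14$. For a general $w$ as above it follows that $s=0$, so $w$ is characteristic.
\end{proof}

\begin{thm}\label{seven}
The lattice $M_7=I_6\perp N_7$ is an isolation of $I_7$, and $\Iso(I_7)=14$.
\end{thm}

\begin{proof}
We show that no $\ell$ satisfies all the above restrictions. Exponents in a vector indicate repeated entries.

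Let $p=5$. After scaling $v$ and applying a signed permutation, we have $v=(1^a,2^{7-a})$ with $a\ge4$. If $a=7$, then $\frac v5$ contradicts Lemma \ref{char}. For $a=6,5,4$, take $5w=(1^6,2)$, $(1^5,2,-3)$, $(1^4,2^3)$, respectively. Then $1-Q(w)=\frac{15}{25},\frac7{25},\frac9{25}$, contrary to Lemma \ref{one}. So $p\ge7$.

Identify $\ell^\#/2\ell^\#$ with $\mathbb F_2^7$. Let $\Lambda\subset\ell^\#$ be the inverse image of the simplex code, a subspace of dimension $3$ whose nonzero vectors have weight $4$. The vectors of $\Lambda$ are not characteristic and have norms in $4\z_2$. Hence $\min(\Lambda)\ge1$ by Lemma \ref{one}. The value of the Hermite constant in dimension $7$ (see \cite{bl}) gives $\min(\Lambda)^7\le64\,d\Lambda=2^{14}/p^2$. Therefore $p<128$.

Suppose that $p\nmid Q(v)$ or $\left(\frac{-5}p\right)=1$. By Lemma \ref{embed}(ii), $\ell$ is a primitive sublattice of a lattice in \eqref{list}. The first two are represented by $M_7$, and the fourth contradicts Lemma \ref{char}. For the third, Lemma \ref{trivial} shows that $\ell$ lies in a sublattice $I_7$, so it is not primitive. Hence
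$$
p\mid Q(v)\quad\text{and}\quad\left(\frac{-5}p\right)=-1.
$$
In particular $p\ge11$ and $p\ell^\#\subset\ell$. Thus $\ell^\#/\ell\simeq(\z/p\z)^2$, and all norms in $\ell^\#$ lie in $\frac1p\z$.

Let $p=11$. A shortest nonzero vector of $\ell^\#$ has norm $\frac k{11}$ with $3\le k\le7$, by Lemmas \ref{short} and \ref{one}. If it were characteristic, then $k=5$, contrary to Lemma \ref{char}. So $11-k$ is a square in $\q_2$ by Lemma \ref{one}, that is, $k=7$. Since the mean in Lemma \ref{short} is $\frac7{11}$, every $t_j$ has norm $\frac7{11}$. For $0\le i\le 4$, let $m_i$ be the number of entries of $v$ congruent to $\pm2^i$ modulo $11$. Then the circulant matrix with first row $(1,4,16,9,25)$ sends $(m_0,\dots,m_4)$ to $(77,\dots,77)$. This matrix is invertible, since $1+4X+16X^2+9X^3+25X^4$ is prime to $X^5-1$. Hence each $m_i$ equals $\frac{77}{55}$, which is absurd.

Now either $p\equiv1\Mod4$, or $p\in\{19,31,59,71,79\}$. Put
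$$
a=\begin{cases}1&\text{if } p\equiv1\Mod4,\\ 3&\text{if } p=19,31,79,\\ 13&\text{if } p=59,71.\end{cases}
$$
Then $2a<p$, and $-a$ is a square modulo $p$. (Note that $20^2\equiv-13\Mod{59}$ and $22^2\equiv-13\Mod{71}$.) Let $K=\z z\subset I_3$ with $Q(z)=a$, and let $W$ be its orthogonal complement in $\q^3$. Then $W_p$ is isotropic. By Lemma \ref{embed}(ii), $\ell\perp K$ lies in a unimodular lattice $U$ of rank $10$ in which $\ell$ is primitive. Lemma \ref{trivial} excludes $I_{10}$, so $U=E_8\perp I_2$.

Let $C$ be the orthogonal complement of $\ell$ in $U$. As $C$ has rank $3$, some $c\in C\setminus2C$ has both coordinates in $I_2$ even. Then $Q(c)$ is even, and it is not divisible by $4$ because $C_2\simeq I_3$. So $c$ is congruent modulo $2U$ to a root $r\in E_8$. Hence $B(r,\ell)\subset2\z$, and the projection of $r$ to $V$ is $2t$ for some $t\in\ell^\#$ with $Q(t)\le\frac12$.

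We have $t\ne0$. Otherwise $r$ and $z$ would both lie in $C$. Since $C^\#/C\simeq\ell^\#/\ell$, the bilinear form on $C/pC$ has rank $1$. So $p$ would divide $2a-B(r,z)^2$, which is positive and less than $p$.

Write $Q(t)=\frac kp$. Since $\min(\ell^\#)>\frac14$, we have $k>\frac p4$ and $t\not\equiv0$. By Lemma \ref{half},
$$
p-2k=5m,\quad\text{where $m$ is odd, $0<m<\tfrac p{10}$, and $mp\in(\q_5^\times)^2$.}
$$
If $p\equiv1\Mod4$, then $p$ is a nonsquare modulo $5$, so $m=3$ or $7$. In this case $z\in I_2$, so $r-2t\in W\simeq\q^2$. But $Q(r-2t)=\frac{10m}p$ is not a sum of two rational squares.

If $p\in\{19,31,59,71,79\}$, then $p$ is a square modulo $5$, so $m=1$. Hence $1-Q(t)=\frac{p+5}{2p}$ is one of
$$
\tfrac{12}{19},\quad\tfrac{18}{31},\quad\tfrac{32}{59},\quad\tfrac{38}{71},\quad\tfrac{42}{79}.
$$
The first is a square in $\q_2$, and the others have odd order at $2$. Since $t$ is not characteristic by Lemma \ref{char}, this contradicts Lemma \ref{one}.
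\end{proof}

\begin{thm}\label{eight}
The lattice $M_8=I_7\perp E_8\perp\langle3\rangle$ is an isolation of $I_8$, and $\Iso(I_8)=16$.
\end{thm}

\begin{proof}
Let $n=8$ and suppose that $\ell\nra M_8$. We first prove three assertions.

(1) {\it No characteristic vector $t$ satisfies $Q(t)\le1$.} Otherwise $1-Q(t)\equiv1\Mod8$ is a value of $\langle1,2,6\rangle$. By Lemma \ref{embed}(i) with $K=E_6$ and $W=\q A_2\simeq\langle2,6\rangle$, the even form $(f-t^2)\perp E_6$ is represented by $\q^{16}$. Hence it is represented by a maximal even lattice on $\q^{16}$, which is unimodular by 91:2 of \cite{om}. Since $E_6\nra D_{16}^+$, we obtain $f-t^2\ra E_8\perp A_2$. So $f\ra E_8\perp I_4\ra M_8$.

(2) {\it If $f=ct^2+x_1^2+\dots+x_{11}^2$ with $c\in\{0,2,3\}$, then no relation among the $x_i$ has size $k$ with $4\le k\le8$.} Indeed, $D_k\perp I_{11-k}\perp\langle3\rangle\ra M_8$. Also $D_k\perp I_{11-k}\perp\langle2\rangle\ra M_8$, where $\langle2\rangle$ is placed in $D_8\subset E_8$ if $k\le6$, and in $I_7$ otherwise.

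(3) {\it If in (2) either $c=0$, or $c=2$ and $Q(t)\equiv0\Mod4$, then three of the $x_i$ lie in $2\ell^\#$.} Over $\z_2$ the form $f-ct^2$ is odd and unimodular, and its space is isometric to $V_2$ because $1-cQ(t)$ is a square. So Lemma \ref{rel} applies, and by (2) the sets $S_1,S_2,S_3$ have size $1$ or $9$. If all have size $9$, then their sum has size at least $5$, hence $7$ or $11$, which is impossible. Suppose that $|S_1|=9$ and $S_2=\{i\}$, and let $\{i,j\}$ be the complement of $S_1$. Then $x_j\equiv x_1+\dots+x_{11}$ is characteristic, contrary to (1). So all three sets have size $1$.

By Lemma \ref{embed}(ii) with $W=\q^3$, the lattice $\ell$ is primitive in a unimodular lattice of rank $11$. This must be $I_{11}$, as $E_8\perp I_3\ra M_8$. By (3), three of the coordinates lie in $2\ell^\#$, and by primitivity they are not all zero. Hence a shortest nonzero vector $t\in\ell^\#$ has $Q(t)\le\frac14$. For $c=2,3$ we have $E_8\perp I_3\perp\langle c\rangle\ra M_8$, so Lemma \ref{embed}(i) gives an expression
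$$
f=ct^2+x_1^2+\dots+x_{11}^2.
$$

If $Q(t)\equiv0\Mod4$, take $c=2$. By (3) we may assume $x_9\equiv x_{10}\equiv x_{11}\equiv0$. Then $x_1,\dots,x_8$ is an orthonormal basis of $\ell^\#/2\ell^\#$. So $t$ is congruent to a sum of an even number $j$ of them, where $j\ne0$, and $j\ne8$ by (1). Adjoining some of $x_9,x_{10},x_{11}$, we obtain a relation of size $6$ or $7$ among the thirteen forms $t,t,x_1,\dots,x_{11}$. By Lemma \ref{absorb}(i), $f\ra E_8\perp I_7$, a contradiction.

If $Q(t)\not\equiv0\Mod4$, take $c=3$. By \eqref{diag}, the complement $C$ of $\ell_2$ in $(I_{11}\perp\langle3\rangle)_2$ has an orthogonal basis $c_1,\dots,c_4$ with norms $1,1,1,3$. The coordinate in $\langle3\rangle$ is given by pairing with a vector of norm $\frac13$. This vector is $t+u$ with $u\in C$, and $Q(u)=\frac13-Q(t)\not\equiv3\Mod4$. Hence $u$ is congruent to neither $c_4$ nor $c_1+c_2+c_3$ modulo $2C$, and so $B(u,c_i+c_4)$ is even for some $i\le3$. The primitive vector $c_i+c_4$ then has norm $4$ and even last coordinate. It gives a relation of size $4$ or $8$ among the $x_i$, contrary to (2).
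\end{proof}

\section{Uniqueness, and a lower bound for $n\ge10$}

Let $e_1,\dots,e_n$ be the standard basis of $I_n$.

\begin{lem}\label{shape}
Let $n\in\{4,6,7\}$ or $n\ge10$, and let $I_{n-1}\perp N$ be an isolation of $I_n$ with $\rank(N)\le n+1$. Then $n\le12$. If $n\le11$, then $N\simeq N_n$. If $n=12$, then $N\simeq D_{12}^+$ or $N\simeq D_{12}^+\perp\langle k\rangle$ with $k\ge2$.
\end{lem}

\begin{proof}
As in Section 4 of \cite{o}, we use the sublattice $\ell((1^n),3)$. It is generated by $A_{n-1}$ and $e_1+e_2+e_3$. Fix a representation of it by $I_{n-1}\perp N$. The image of $A_{n-1}$ lies in $N$. This is clear for $n\ge5$, as $A_{n-1}\nra I_{n-1}$. For $n=4$ it holds because the projection of $e_1+e_2+e_3$ to $\q A_3$ has the nonintegral norm $\frac34$. Let $y$ be the component in $N$ of the image of $e_1+e_2+e_3$, so that $Q(y)\le3$.

Let $R$ be an indecomposable component of the root sublattice of $N$ containing $D_n$. Since $2n-1>n+1$, it also contains the image of $A_{n-1}$. If $n\ge10$, then $R=D_m$ with $m=n$ or $n+1$. If $n\in\{4,6,7\}$, then $R=D_m$ with $m=n$. For otherwise $N$ would contain one of $D_5$, $D_7$, $E_7$, $D_8$, $E_8$ with finite index, and so it would be even or contain a vector of norm $1$, contrary to Lemma \ref{lower}.

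After an automorphism of $D_m$, we may assume that $A_{n-1}$ is embedded in the standard way on the first $n$ coordinates. The first $n$ coordinates of the projection $y'\in D_m^\#$ of $y$ are then $((\theta+1)^3,\theta^{n-3})$ with $2\theta\in\z$. If $y'\in\z^m$, then either $n=4$ and $y'=-e_4$, or $y=y'$ has norm $3$. The latter gives $\z^m\subset N$, which is impossible. Recall that the automorphisms of $D_4$ permute its three nontrivial cosets transitively. So in every case, after applying an automorphism of $D_m$ and translating $y$ by a vector of $D_m$, we may assume that $y'=(\frac12,\dots,\frac12)$ and $Q(y)\le3$. In particular $m\le12$.

The vector $y$ is neither in $R$ nor orthogonal to it. So it is not a root, and $Q(y)=3$. Hence $R+\z y$ is isometric to $N_m$ if $m\le11$, and to $D_{12}^+$ if $m=12$. For $n=11,12$, the unimodular lattice $D_{12}^+$ therefore splits $N$. For $n=4,6,7,10$, the bound on the rank gives $m=n$, and $N$ contains $N_n$ with finite index. If $n\ne4$, then $dN_n$ is squarefree, so $N=N_n$. If $n=4$ and $N\ne N_4$, then $dN=2$, and the Hermite constant in dimension $5$ gives $\min(N)^5\le8\,dN<2^5$, a contradiction.
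\end{proof}

\begin{cor}
For $n=4,6,7$, every isolation of $I_n$ of least rank is isometric to $I_{n-1}\perp N_n$.
\end{cor}

\begin{proof}
Combine Lemma \ref{shape} with Theorems \ref{four}, \ref{six}, and \ref{seven}.
\end{proof}

\begin{thm}
For every $n\ge10$, we have $\Iso(I_n)\ge2n+1$.
\end{thm}

\begin{proof}
By Lemma \ref{shape}, only $n=10,11,12$ need to be considered. For $n=10$ take $p=5$ and $v=(1^5,2^5)$. For $n=11$ take $p=7$ and $v=(1^4,2^5,3^2)$. In both cases $p\mid Q(v)$, so $\ell=\ell(v,p)$ satisfies $\ell^\#/\ell\simeq(\z/p\z)^2$.

For $n=10$, all the vectors $t_j$ of Lemma \ref{short} have norm $1$, so $\min(\ell^\#)=1$. For $n=11$, the vectors $t_1,t_2,t_3$ have norms $\frac67,\frac97,1$, and $\pm\frac v7$ are the only nonzero vectors of $\ell^\#$ of norm less than $1$.

Suppose that $\ell\ra I_{n-1}\perp N_n$, and let $x\in\ell^\#$ be one of the coordinates in $I_{n-1}$. Then $Q(x)\le1$ and $f-x^2\ra I_{n-2}\perp D_{12}^+$. The last lattice represents neither $I_{n-1}$ nor $E_6$.

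If $Q(x)=1$, then $\ell+\z x$ is unimodular, and $\ell$ projects onto the orthogonal complement of $x$ in it. The projection has norm $f-x^2$. The complement is $I_{n-1}$ or $E_8\perp I_{n-9}$, which is impossible. If $n=11$ and $x=\pm\frac v7$, then
$$
e_5-e_6,\quad e_6-e_7,\quad e_7-e_8,\quad e_8-e_9,\quad e_5+e_6+e_{10},\quad e_{10}-e_{11}
$$
span a copy of $E_6$ with respect to $f-x^2$, which is again impossible.

So all these coordinates vanish, and $\ell$ is a sublattice of $N_n$ of corank $1$. It is primitive, since every unimodular lattice of rank $10$ or $11$ has a vector of norm $1$. As $p\nmid dN_n$, the group $\ell^\#/\ell$ is then cyclic, a contradiction. This settles $n=10,11$.

For $n=12$, let $\ell$ be the above lattice of rank $11$, and let $N$ be as in Lemma \ref{shape}. If $I_1\perp\ell\ra I_{11}\perp N$, then $\ell\ra I_{10}\perp N$. Since $\min(\ell^\#)>\frac12$, the coordinate in a summand $\langle k\rangle$ with $k\ge2$ vanishes. Hence $\ell\ra I_{10}\perp D_{12}^+$, which we have just excluded.
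\end{proof}

\end{document}
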